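# Resolution Limits of Non-Adaptive 20 Questions Search for Multiple Targets: A Correction and a Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou, Bai and Hero stated a second-order expansion of the best resolution at which $n$ noisy non-adaptive queries can locate $k$ targets in the unit cube. We show that the expansion is false as printed: each of its two inequalities has a counterexample. We then give a short proof of a corrected statement. With randomized queries, the achievability bound holds for every channel, with a better remainder than was claimed. The converse holds for all procedures over a class of channels that contains every query-independent channel. Over other channels it can fail at first order. It remains valid there for procedures with independent answers, and has the claimed remainder under a nondegeneracy condition. The proof needs only a maximum likelihood decoder, a volume bound and the Berry–Esseen theorem.

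**Index Terms.** Noisy search, dispersion, size-dependent noise, random coding, cover-free families.

## I. Introduction

In the noisy 20 questions game, which goes back to Rényi [2], a player locates a hidden point from unreliable yes/no answers. Kaspi, Shayevitz and Javidi let the noise depend on the size of the queried region and found first-order limits for one target [3] and for several [4]. Zhou and Hero [5] studied the second-order term for one target.

For $k$ targets in $[0,1]^d$, the main theorem of Zhou, Bai and Hero [1, Theorem 3] asserts that the best resolution $\delta$ attainable with $n$ queries and error probability $\varepsilon$ satisfies
$$
\big|-dk\log\delta-R_n\big|\le \tfrac12\log n+O(1),\qquad R_n:=nC(k)+\sqrt{nV(k,\varepsilon)}\,\Phi^{-1}(\varepsilon). \tag{1}
$$

This paper looks for a simpler proof of (1). **In its printed generality, (1) is false, so what we prove is a corrected version.** Two steps of [1] fail.

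- Section IV of [1] bounds the error of random queries separately for each target configuration. It then concludes that one fixed choice of queries serves all configurations.
- Section VI-B of [1] applies the Berry–Esseen theorem to a sum over the queries. The answers are functions of the same targets and need not be independent.

### A. Main Contributions

Theorem 3 recovers (1) for randomized queries in two settings. The first has no restriction on the procedure and includes all query-independent channels. The second allows general query-dependent noise and makes the independence used in [1] a hypothesis. Propositions 1–3 show why corrections are needed. For the binary symmetric and erasure models of [1], Corollary 1 determines exactly when (1) holds for randomized queries at every $\varepsilon$.

The proof is shorter than that of [1] for three reasons.

1. Every query is given exactly the same size. This removes the typical set of queries, the change of measure and the Lipschitz assumptions.
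2. The decoder reads the number of occupied cells from a single frequency and then maximizes the likelihood. One concavity argument controls all partial errors. This replaces the system of thresholds and the imported multiple access lemmas.
3. The converse bounds a volume directly. It needs no quantization and cites no coding theorem.

### B. Related Works

The closest simplification we know is by Sun *et al.* [6]. They treat moving targets with a single decoding threshold, assume that the quantized targets are distinct, and retain the change of measure.

Several ingredients below are borrowed. Bernoulli queries, likelihood decoding and randomization against a worst-case position appear in [3]. The truncated union bound is from [7]. Sorting wrong sets by their overlap with the true set is standard in group testing [8], [9]. Lemma 1 is the OR-channel case of inequalities of Yavas, Kostina and Effros [10], which we prove directly. That paper also uses common randomness to meet several error constraints at once.

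Theorem 2 is an information-spectrum converse of the kind used in lossy joint source–channel coding [11]. Tomamichel and Tan [12] obtain the $\frac12\log n$ term in channel coding from a net of output distributions, and Moulin [13] perturbs the optimal output distribution. For binary inputs we find that two perturbed distributions suffice.

The counterexamples rest on Füredi's bound for cover-free families [14] and on two known effects of cost constraints, discussed in [15]. Fixing the composition of a code lowers its dispersion, and an averaged constraint destroys the strong converse.

## II. Problem Formulation

### Notation

Logarithms are natural, $[n]=\{1,\dots,n\}$, and $|A|$ is the Lebesgue measure of a region $A$. The standard normal distribution function is $\Phi$, and the binary entropy is $h_{\rm b}$. Distances are in the $L_\infty$ norm. Implied constants depend only on $k,d,\varepsilon$ and the channel.

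### A. The Search Model and the Channel

The targets $S_1,\dots,S_k$ are drawn independently from a density on $[0,1]^d$. The answer $Z_l$ to a query $A_l\subseteq[0,1]^d$ is $1$ if $A_l$ contains a target and $0$ otherwise. The player sees a response $Y_l\sim W^{|A_l|}_{Z_l}$, with independent noise for different $l\in[n]$.

Here $W^p=(W^p_0,W^p_1)$ is a binary-input channel with a finite output alphabet. In place of the Lipschitz conditions of [1], we assume only that $W^p$ is continuous in $p\in[0,1]$.

### B. Definition of the Fundamental Limits

The decoder outputs at most $k$ estimates. A *miss* occurs if some target is farther than $\delta$ from every estimate. A *false alarm* occurs if some estimate is farther than $\delta$ from every target. A procedure achieves resolution $\delta$ if, for every density, each of these events has probability at most $\varepsilon$.

We distinguish three classes of procedures.

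- A *deterministic* procedure has fixed queries and a fixed decoder. This is the definition in [1].
- A *randomized* procedure lets the queries and the decoder depend on a common seed, independent of the targets and the noise.
- A *memoryless* procedure is a randomized procedure with two further properties. Its query sizes are nonrandom. Under the uniform density, the law of $Z^n$ is within total variation distance $n^{-1/2}$ of the product of its marginals.

Let $L_{\rm det}$, $L$ and $L_{\rm ml}$ be the suprema of $-dk\log\delta$ over achievable resolutions in these three classes. The claim of [1] is that $|L_{\rm det}-R_n|\le\frac12\log n+O(1)$.

## III. Main Results and Discussions

### A. Preliminary Definitions

For a channel $W=(W_0,W_1)$ and $u\in[0,1]$, put
$$
P_u:=uW_0+(1-u)W_1,\qquad \imath_{W,u}(z;y):=\log\frac{W_z(y)}{P_u(y)} .
$$
Without arguments, $\imath_{W,u}$ denotes the random variable $\imath_{W,u}(Z;Y)$, where $\Pr\{Z=0\}=u$ and $Y\sim W_Z$. Its mean is the mutual information $I(W,u)$.

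Let $C_p$ and $V_p$ be the mean and variance of $\imath_{W^p,(1-p)^k}$. Both are continuous in $p$. As in [1], let $C(k):=\max_pC_p$, and let $\mathcal P_k$ be the set of maximizers. Let $V(k,\varepsilon)$ be the minimum of $V_p$ on $\mathcal P_k$ if $\varepsilon\le\frac12$, and the maximum otherwise. Thus
$$
R_n=\max_{p\in\mathcal P_k}\big\{nC_p+\sqrt{nV_p}\,\Phi^{-1}(\varepsilon)\big\}. \tag{2}
$$
We assume $C(k)>0$, since otherwise the responses carry no information. Then $\mathcal P_k\subset(0,1)$.

**Definition 1.** The channel is *dominated* if, for some $p^*\in\mathcal P_k$, the Shannon capacity of $W^{p^*}$ equals $C(k)$ and every $W^p$ is $W^{p^*}$ followed by another channel.

Every query-independent channel is dominated, because $(1-p)^k$ ranges over $[0,1]$.

**Definition 2.** The channel is *regular* if there is a constant $K_0$ such that each $p\in[0,1]$ has some $p^*\in\mathcal P_k$ with
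$$
\big(\sqrt{V_p}-\sqrt{V_{p^*}}\big)^2\le K_0\,\big(C(k)-C_p\big). \tag{3}
$$

Regularity holds if, near $\mathcal P_k$, the function $\sqrt{V_p}$ is Lipschitz and $C_p$ falls off at least quadratically. These are the usual hypotheses for optimizing a normal approximation to within $O(1)$; see [7, Appendix J].

### B. Non-Asymptotic Bounds

**Theorem 1.** Let $p\in(0,1)$, $a=1-p$ and $W=W^p$, with $W_0\ne W_1$. Let $M$ be an integer with $N:=M^d\ge k$. For $1\le s\le t\le k$, let $\Sigma_{t,s}$ be a sum of $n$ independent variables, each distributed as $\imath_{W,a^s}$ with probability $a^{t-s}$ and equal to $0$ otherwise. Let $\zeta$ be an independent exponential variable of mean one.

There is a randomized procedure, with all queries of size $p$, such that for all target positions the probability of a miss or a false alarm at resolution $1/(2M)$ is at most
$$
\frac{2kn}{\sqrt N}+\frac{B}{n}+\max_{t\in[k]}\sum_{s=1}^t\binom ts\Pr\{\Sigma_{t,s}-\zeta\le s\log N\}. \tag{4}
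$$
The constant $B$ depends only on $W,p,k$.

**Theorem 2.** Let the targets be uniform, and let a randomized procedure have miss probability at most $\varepsilon$ at resolution $\delta$. For every distribution $Q$ on response sequences and every real $\tau$,
$$
\Pr\Bigg\{\log\frac{\prod_lW^{|A_l|}_{Z_l}(Y_l)}{Q(Y^n)}\le\tau\Bigg\}\le\varepsilon+e^\tau k^k(2\delta)^{dk}. \tag{5}
$$
In particular, if the left side is at least $\varepsilon+n^{-1/2}$, then $-dk\log\delta\le\tau+\frac12\log n+O(1)$.

### C. Second-Order Asymptotics and Further Discussions

**Theorem 3.** Fix positive integers $k,d$ and $\varepsilon\in(0,1)$.

**(a)** For every channel, $L\ge L_{\rm ml}\ge R_n-O(1)$.

**(b)** For every dominated channel, $L\le R_n+\frac12\log n+O(1)$.

**(c)** For every channel, $L_{\rm ml}\le R_n+o(\sqrt n)$. For every regular channel, $L_{\rm ml}\le R_n+\frac12\log n+O(1)$.

Thus (1) holds for $L$ over dominated channels and for $L_{\rm ml}$ over regular channels. In both cases the lower remainder improves from $-\frac12\log n+O(1)$ to $O(1)$.

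One could instead repair [1] by keeping the queries deterministic and letting them depend on the density. The bounds on $L$ in (a) and (b) hold for the worst-density limit in that model too. Indeed, Theorem 1 supplies a good seed for each density, and the converse uses only the uniform density.

The next two results refute the two halves of the printed theorem.

**Proposition 1.** If $k\ge3$ and $\varepsilon<k^{-k}/2$, then for every channel
$$
\limsup_{n\to\infty}\frac{L_{\rm det}}n\le k\,h_{\rm b}\Big(\frac2{k(k-1)}\Big).
$$

The right side tends to $0$ as $k\to\infty$. For a query-independent channel, $C(k)$ is the Shannon capacity and does not depend on $k$. The printed achievability bound therefore fails at first order for all large $k$. For example, take $k=20$ and a binary symmetric channel (BSC) with crossover probability $10^{-3}$. The bound above is less than $0.658$, while $C(k)>0.685$.

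**Proposition 2.** Let $k=d=1$ and $\varepsilon<\frac12$, and let $W^p$ be the BSC with crossover probability $0.3+0.1p$. Then $L_{\rm det}\ge R_n+c\sqrt n$ for some $c>0$ and all large $n$.

Randomization alone does not rescue the converse either.

**Proposition 3.** Let $\theta\in(0,1)$ be rational with $1-\theta^k<\varepsilon$. If $p\in(0,1)$ and $\theta p\le q\le\theta p+1-\theta$, then
$$
\liminf_{n\to\infty}L/n\ge I\big(W^q,(1-p)^k\big).
$$

### D. Specializations to the BSC and the Erasure Channel

**Corollary 1.** Let $W^p$ be the BSC with crossover probability $f(p)<\frac12$, or the erasure channel with erasure probability $f(p)<1$, where $f$ is continuous. Then (1) holds for $L$ at every $\varepsilon$ if and only if $f$ attains its minimum at $p_k:=1-2^{-1/k}$. If $f$ is strictly increasing, then $\liminf L/n>C(k)$ at every $\varepsilon$.

*Proof.* If $f$ is minimal at $p_k$, the channel is dominated with $p^*=p_k$, and Theorem 3 applies.

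Otherwise no $p$ has both the uniform input and the least noise. Hence $I(W^q,\frac12)>C(k)$ for some $q\in(0,1)$. Apply Proposition 3 with $p=p_k$, with $\theta$ small and with $\varepsilon>1-\theta^k$.

For strictly increasing $f$, apply it with $p\in\mathcal P_k$, $q=\theta p$ and $\theta$ close to $1$. ∎

## IV. Proof of the Non-Asymptotic Achievability Bound (Theorem 1)

### A. The Queries

Cut the cube into $N$ cells of side $1/M$. Draw independent Bernoulli($p$) bits $X_l(i)$ for $l\in[n]$ and $i\in[N]$. To form $A_l$, start with the cells having $X_l(i)=1$. Then add or delete cells in uniformly random order, the last one only in part, until the measure is exactly $p$. Every answer now passes through the same channel $W$.

The expected number of altered cells in a query is at most
$$
\mathbb E\Big|\sum_iX_l(i)-pN\Big|+1\le2\sqrt N.
$$
By symmetry, a given cell is altered with probability at most $2/\sqrt N$.

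Fix the targets. Let $U$ be the set of occupied cells, and let $t=|U|$. Except with probability $2kn/\sqrt N$,
$$
Z_l=\max_{i\in U}X_l(i)\quad\text{for all }l. \tag{6}
$$
The decoder will use only the bits and the responses. At the cost of the first term of (4), we may therefore take (6) as the definition of $Z_l$.

### B. The Decoder and Its Error Probability

The responses are i.i.d. with law $P_{a^t}$. Choose $y_0$ with $W_0(y_0)\ne W_1(y_0)$. The numbers $P_{a^j}(y_0)$, $j\in[k]$, are distinct. The decoder estimates $t$ by the index $j$ for which this number is nearest to the observed frequency of $y_0$. By Chebyshev's inequality, it errs with probability at most $B/n$.

Among the sets $T$ of cells having the estimated size, the decoder then maximizes
$$
\Lambda_T:=\prod_lW_{\max_{i\in T}X_l(i)}(Y_l)
$$
and outputs the centers of the chosen cells. If it chooses $U$, there is neither a miss nor a false alarm.

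Fix $J\subsetneq U$ and put $s=t-|J|$. At most $N^s$ sets $T$ of size $t$ have $T\cap U=J$. Condition on $Y^n$ and on the bits of $U$. The bits of $T\setminus U$ are independent of these, so all such sets $\Lambda_T$ have the same conditional mean $\bar\Lambda$.

The $l$-th factor of $\Lambda_U/\bar\Lambda$ equals $1$ if $X_l(i)=1$ for some $i\in J$. In the remaining case, which has probability $a^{t-s}$, it equals $W_{Z_l}(Y_l)/P_{a^s}(Y_l)$, and $Z_l=0$ with probability $a^s$. Hence $\log(\Lambda_U/\bar\Lambda)$ is distributed as $\Sigma_{t,s}$.

By Markov's inequality and the union bound, some such $T$ has $\Lambda_T\ge\Lambda_U$ with probability at most
$$
\mathbb E\min\{1,N^se^{-\Sigma_{t,s}}\}=\Pr\{\Sigma_{t,s}-\zeta\le s\log N\}.
$$
Summing over $J$ gives (4). ∎

## V. Proof of the Non-Asymptotic Converse Bound (Theorem 2)

Fix the seed and a response sequence $y^n$. If there is no miss, every target lies in a union of at most $k$ cubes of side $2\delta$. The target tuples with this property have measure at most $(k(2\delta)^d)^k$.

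On the event in (5), the conditional probability of $y^n$ given the targets is at most $e^\tau Q(y^n)$. Integrate over the targets, sum over $y^n$ and average over the seed. The probability that this event occurs without a miss is then at most $e^\tau k^k(2\delta)^{dk}$. A miss has probability at most $\varepsilon$, which gives (5). ∎

## VI. Proof of Second-Order Asymptotics (Theorem 3)

### A. Preliminaries

For a channel with $W_0\ne W_1$, write $g(u)=I(W,u)$ and $D_z(u)=D(W_z\|P_u)$. Direct differentiation on $(0,1)$ gives
$$
g=uD_0+(1-u)D_1,\qquad g'=D_0-D_1,\qquad g''=-\sum_y\frac{(W_0(y)-W_1(y))^2}{P_u(y)}<0. \tag{7}
$$

**Lemma 1.** If $0<a<1$ and $1\le s<k$, then $a^{k-s}g(a^s)>\frac sk\,g(a^k)$.

*Proof.* Put $h(x)=e^xg(e^{-x})$. By (7), $h'(x)=D_1(u)/u$ with $u=e^{-x}$. The function $D_1$ is strictly convex and vanishes at $0$, so $D_1(u)/u$ is strictly increasing in $u$. Hence $h$ is strictly concave. Since $h(0)=0$, the ratio $h(x)/x$ is strictly decreasing. Compare $x=-s\log a$ with $x=-k\log a$. ∎

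**Lemma 2.** Let $\Sigma$ be a sum of independent variables, with mean $\mu$ and variance $\sigma^2\le Bn$. Suppose their third absolute central moments sum to at most $B\sigma^2$. There is $K=K(B,\varepsilon)$ such that, for all $n\ge n_0(\varepsilon)$,
$$
\Pr\{\Sigma\le\mu+\sigma\Phi^{-1}(\varepsilon)-K\}\le\varepsilon-\frac2{\sqrt n},\qquad
\Pr\{\Sigma\le\mu+\sigma\Phi^{-1}(\varepsilon)+K\}\ge\varepsilon+\frac2{\sqrt n}.
$$

*Proof.* For $\sigma>0$, the Berry–Esseen theorem [16, Section XVI.5] gives $|\Pr\{\Sigma\le\mu+\sigma x\}-\Phi(x)|\le6B/\sigma$ for all $x$. Also $2/\sqrt n\le2\sqrt B/\sigma$. If $\sigma$ exceeds a suitable constant, take
$$
x=\Phi^{-1}\big(\varepsilon\pm(6B+2\sqrt B)/\sigma\big)=\Phi^{-1}(\varepsilon)+O(1/\sigma).
$$
If $\sigma$ is below that constant, Chebyshev's inequality suffices. ∎

### B. Achievability Proof

Take $p$ attaining (2), and let $M=\lfloor e^{(R_n-K)/(dk)}\rfloor$ for a constant $K$. The first two terms of (4) total $O(1/n)$.

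If $s<k$, Lemma 1 shows that $\Sigma_{t,s}/n$ has mean
$$
a^{t-s}g(a^s)\ge a^{k-s}g(a^s)>\tfrac sk\,C(k).
$$
On the other hand, $s\log N=\frac sk nC(k)+O(\sqrt n)$. By Chebyshev's inequality, each such term of (4) is $O(1/n)$.

Only $s=t=k$ remains. The variable $\Sigma_{k,k}-\zeta$ has mean $nC(k)-1$ and variance $nV_p+1$, and $k\log N\le R_n-K$. By Lemma 2, this term is at most $\varepsilon-2/\sqrt n$ when $K$ is large enough. Hence (4) is at most $\varepsilon$ for large $n$.

Finally, uniform targets occupy distinct cells except with probability $k^2/N$. Given distinct cells, the answers (6) are i.i.d. with $\Pr\{Z_l=0\}=a^k$. Both $k^2/N$ and $2kn/\sqrt N$ are exponentially small, so the procedure is memoryless. This proves (a). ∎

### C. Converse Proof for Dominated Channels

Take $p^*$ from Definition 1, and put $W=W^{p^*}$ and $u^*=(1-p^*)^k$. A decoder that receives outputs of $W$ can simulate the actual responses. We may therefore assume that every query uses $W$.

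Since $u^*$ maximizes $g$, (7) gives $D_0(u^*)=D_1(u^*)=C(k)$. Consequently
$$
V_{p^*}=u^*\nu_0+(1-u^*)\nu_1,
$$
where $\nu_z$ is the variance of $\imath_{W,u^*}(z;Y)$ under $W_z$.

For a constant $\lambda>0$ chosen below, use Theorem 2 with
$$
Q=\tfrac12P_{v_+}^{\otimes n}+\tfrac12P_{v_-}^{\otimes n},\qquad v_\pm=u^*\pm\lambda/\sqrt n .
$$
Condition on $Z^n=z^n$. Let $u$ be its fraction of zeros, and put $x=\sqrt n\,|u-u^*|$. Take $v=v_+$ if $u\ge u^*$, and $v=v_-$ otherwise. The log ratio in (5) is at most $\Sigma+\log2$, where $\Sigma=\sum_l\imath_{W,v}(z_l;Y_l)$ has independent, uniformly bounded summands.

*The mean of $\Sigma$.* Let $c=-g''(u^*)/2>0$. For large $n$, the derivative $g'(v)$ has the sign of $u^*-v$, and $c\lambda\le\sqrt n\,|g'(v)|\le3c\lambda$. By (7),
$$
\mu=n\big[g(v)+(u-v)g'(v)\big]\le nC(k)-c\lambda x+3c\lambda^2. \tag{8}
$$

*The standard deviation of $\Sigma$.* Replacing $v$ by $u^*$ changes each summand by $O(\lambda/\sqrt n)$. Hence $\sigma=\sqrt{n(u\nu_0+(1-u)\nu_1)}+O(\lambda)$, and so
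$$
\big|\sigma-\sqrt{nV_{p^*}}\big|\le c'x+O(\lambda). \tag{9}
$$
Here $c'=|\nu_0-\nu_1|/\sqrt{V_{p^*}}$. If $V_{p^*}=0$, then $\nu_0=\nu_1=0$ and we take $c'=0$.

Choose $\lambda$ with $c\lambda\ge c'|\Phi^{-1}(\varepsilon)|$. Then (8), (9) and (2) give
$$
\mu+\sigma\Phi^{-1}(\varepsilon)\le R_n+O(1),
$$
uniformly in $z^n$. By Lemma 2, the left side of (5) is at least $\varepsilon+n^{-1/2}$ for some $\tau=R_n+O(1)$. Theorem 2 proves (b). ∎

### D. Converse Proof for Memoryless Procedures

Let $V_-=\min_{p\in\mathcal P_k}V_p$. Suppose first that $V_-=0$. At some $p^*\in\mathcal P_k$, the information density is then constantly $C(k)>0$. This forces $W_0^{p^*}$ and $W_1^{p^*}$ to have disjoint supports and the input to be uniform. Such a channel is dominated, and (b) applies. Now assume $V_->0$.

Let $p_l=|A_l|$, and let $Q$ be the product of the marginals of the $Y_l$. At a cost of $n^{-1/2}$ in probability, the log ratio in (5) becomes a sum $\Sigma$ of independent variables, with
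$$
\mu=\sum_lC_{p_l},\qquad\sigma^2=\sum_lV_{p_l}.
$$
The summands have uniformly bounded third moments. Indeed, any binary-input information density satisfies $\Pr\{\imath<-r\}\le e^{-r}$ and $\imath\le-\log P_Z(Z)$, so $\Pr\{|\imath|>r\}\le3e^{-r}$.

By continuity and compactness, for each $\eta>0$ condition (3) holds, for some $K_0$, with $\eta^2$ added to its right side. For a regular channel we may take $\eta=0$. Fix such an $\eta\le\sqrt{V_-}/4$, and let $p_l^*$ be the maximizer assigned to $p_l$. Put $\Delta=nC(k)-\mu\ge0$ and $\sigma_*^2=\sum_lV_{p_l^*}$. The triangle inequality in $\mathbb R^n$ gives
$$
|\sigma-\sigma_*|\le\eta\sqrt n+\sqrt{K_0\Delta}. \tag{10}
$$

If $\sigma<\sigma_*/2$, then (10) gives $K_0\Delta\ge nV_-/16$. Chebyshev's inequality then yields $\Pr\{\Sigma\le R_n\}=1-O(1/n)$.

Otherwise $\sigma^2\ge nV_-/4$, so Lemma 2 applies. By (10),
$$
\mu+\sigma\Phi^{-1}(\varepsilon)\le R_n-\Delta+|\Phi^{-1}(\varepsilon)|\big(\eta\sqrt n+\sqrt{K_0\Delta}\big)\le R_n+|\Phi^{-1}(\varepsilon)|\eta\sqrt n+O(K_0).
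$$

In both cases, Theorem 2 gives
$$
L_{\rm ml}\le R_n+|\Phi^{-1}(\varepsilon)|\eta\sqrt n+\tfrac12\log n+O(1+K_0).
$$
Take $\eta=0$ for a regular channel. In general, let $\eta\to0$ after $n\to\infty$. This proves (c). ∎

## VII. Proofs of the Counterexamples

### A. Proof of Proposition 1

We use Füredi's theorem [14]. If $r\ge2$ and no member of a family of subsets of $[n]$ lies in the union of $r$ others, then the family has at most $r+\binom nj$ members, where $j=\lceil(n-r)/\binom{r+1}2\rceil$.

Consider a deterministic procedure with resolution $\delta$. Choose $N=\lfloor1/(4\delta)\rfloor^d$ cubes of side $\delta$ at mutual distance at least $3\delta$. The $i$-th cube contains a set $G_i$ of positive measure on which the pattern $\{l:s\in A_l\}$ is a constant set $F_i\subseteq[n]$.

Suppose that $F_1\subseteq F_2\cup\dots\cup F_k$ after relabeling. Take the equal mixture of the uniform densities on $G_1,\dots,G_k$. Consider the two events
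$$
(S_1,\dots,S_k)\in G_1\times G_2\times\dots\times G_k,\qquad (S_1,\dots,S_k)\in G_2\times G_2\times G_3\times\dots\times G_k .
$$
Each has probability $k^{-k}$, and they produce the same answers.

Given those answers, let $\pi$ be the probability that some estimate lies within $\delta$ of $G_1$. On the first event, a miss has conditional probability at least $1-\pi$. On the second, a false alarm has conditional probability at least $\pi$. Thus $\varepsilon\ge k^{-k}/2$, a contradiction.

Füredi's theorem with $r=k-1$ now gives $\log N\le n\,h_{\rm b}(2/(k(k-1)))+o(n)$. Since $-d\log\delta\le\log(N+1)+O(1)$, the proposition follows. ∎

### B. Proof of Proposition 2

Take $p^*$ attaining (2). The derivative of $C_p$ at $\frac12$ is $-0.1\,h_{\rm b}'(0.35)\ne0$, so $p^*\ne\frac12$. For $W^{p^*}$ and $u^*=1-p^*$, (7) then gives $D_0(u^*)\ne D_1(u^*)$. Therefore
$$
V':=\mathbb E\big[\operatorname{Var}(\imath_{W^{p^*},u^*}\mid Z)\big]<V_{p^*}.
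$$

Feinstein's lemma [17] states that, for any input law and $\gamma>0$, there is a code of size $M$ in its support with maximal error at most $\Pr\{\imath\le\log M+\gamma\}+e^{-\gamma}$. Here $\imath$ is the information density of that law.

Let $p=\lfloor mp^*\rfloor/m$. Apply the lemma with $\gamma=\log m$ to $m$ uses of $W^p$ and the uniform law on words of weight $mp$. This law is at most $m+1$ times the Bernoulli($p$) product law, so
$$
\imath\ge\sum_l\imath_{W^p,1-p}(x_l;Y_l)-\log(m+1).
$$
Given the word, the sum has mean $mC(1)+O(1)$ and variance $mV'+O(1)$. Lemma 2 thus yields a constant-weight code with maximal error at most $\varepsilon-1/m$ and
$$
\log M\ge mC(1)+\sqrt{mV'}\,\Phi^{-1}(\varepsilon)-O(\log m).
$$

Split $[0,1]$ into $m$ equal blocks of $M$ equal cells each. Assign to cell $i$ of block $j$ the $i$-th codeword, cyclically shifted by $j$. Each of the resulting $m$ queries has size exactly $p$.

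Identify the block by asking for each binary digit of its index $O(\log m)$ times. Every crossover probability is at most $0.4$, so majority voting errs with probability at most $1/m$. Then undo the shift and decode. The error is at most $\varepsilon$ at every position of the target. Taking $m=n-O(\log^2n)$ gives
$$
L_{\rm det}\ge nC(1)+\sqrt{nV'}\,\Phi^{-1}(\varepsilon)-O(\log^2n).
$$
The claim follows because $V'<V(1,\varepsilon)$ and $\Phi^{-1}(\varepsilon)<0$. ∎

### C. Proof of Proposition 3

We may assume $I(W^q,(1-p)^k)>0$. Choose an integer $b$ with $\theta b$ an integer, and let $M$ be a multiple of $b$. Cut the cube into $b$ equal slabs, and keep a uniformly random set of $\theta b$ of them. By Jensen's inequality, for every density all targets lie in kept slabs with probability at least $\theta^k$.

Run the procedure of Section IV with parameter $p$ on the $N=\theta M^d$ kept cells. Enlarge each query by a subset of the discarded slabs of measure $q-\theta p$. All queries now have size $q$.

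When all targets are kept, the proof of (4) applies with $W=W^q$. Let $(k\log N)/n$ converge to any positive number below $I(W^q,(1-p)^k)$. By Lemma 1 and Chebyshev's inequality, (4) tends to zero. The total error is at most $1-\theta^k+o(1)<\varepsilon$. ∎

## VIII. Conclusion

The expansion (1) fails under the definitions of [1]. With randomized queries, it has a short proof for all procedures over dominated channels and for memoryless procedures over regular channels.

We have not determined $L_{\rm det}$, which for small $\varepsilon$ is constrained by the rate of cover-free families. Nor have we determined $L$ over channels that are not dominated, where even its first-order term can exceed $nC(k)$.
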